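\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\minG}{\delta^{V,\Omega}(G)}
\newcommand{\N}{\mathbb N}
\newcommand{\df}{d_{e/v}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Forcing dense finite subgraphs and complete minors\\ in arbitrary infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein and Zamora proved that in graphs with countably many ends, large vertex degrees and large relative end degrees force large complete (topological) minors. They asked for a degree condition that works in all graphs. We show that their theorem can fail only in graphs with continuum many \emph{wild} ends, a type of end whose relative degree is automatically infinite. This gives a degree condition for arbitrary graphs, which agrees with theirs in locally finite graphs and at all ends of finite relative degree. For graphs with fewer than continuum many ends we also improve their density bound, to one that is best possible in terms of the degrees and the number of dominating vertices.
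\end{abstract}

\section{Introduction}

A finite graph of large average degree contains a large complete minor, and even a large complete topological minor. The right orders of magnitude were found by Kostochka~\cite{Kos} and Thomason~\cite{Tho} for minors, and by Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} for topological minors.

\begin{theorem}[see \cite{DBook}]\label{thm:finite}
For suitable constants $c_1,c_2$ and all $k\in\N$, average degree at least $c_1k\sqrt{\log k}$ in a finite graph forces a $K^k$ minor, and average degree at least $c_2k^2$ forces a topological $K^k$ minor.
\end{theorem}

To carry this over to an infinite graph $G$, one looks for conditions that force a dense finite subgraph. We write $\mad(G)$ for the supremum of the average degrees of the finite subgraphs of $G$. Infinite trees show that vertex degrees alone do not make $\mad(G)$ large, so a condition on the ends\footnote{An \emph{end} is a class of rays, two rays being equivalent if no finite vertex set separates their tails. An end \emph{lives in} a subgraph if each of its rays has a tail there. For finite $S$, the component of $G-S$ in which $\omega$ lives is $C(S,\omega)$. Graphs are simple and non-empty, and we identify vertex sets with the subgraphs they induce.} is needed. We use the relative degree, which is due to Stein~\cite{Stein} for locally finite graphs and to Stein and Zamora~\cite{SZ} in general.

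For an induced subgraph $H$, let $\partial_eH$ be the set of edges with exactly one endvertex in $H$, and let $\partial_vH$ be the set of their endvertices in $H$. The \emph{ratio} of $H$ is $|\partial_eH|/|\partial_vH|$. If $H$ is connected, $\partial_vH$ is finite and the end $\omega$ lives in $H$, then $H$ is an \emph{$\omega$-region}. A sequence of $\omega$-regions \emph{converges}, $(H_i)\to\omega$, if for all $i$ we have $H_{i+1}\subseteq H_i-\partial_vH_i$ and $\partial_vH_{i+1}$ is a minimal set separating $\partial_vH_i\ne\emptyset$ from the ends living in $H_{i+1}$. Spelled out, minimality means that every $v\in\partial_vH_{i+1}$
\begin{enumerate}
\item[(M1)] has a neighbour in a component of $H_{i+1}-\partial_vH_{i+1}$ that contains a ray, and
\item[(M2)] is joined to $\partial_vH_i$ by a path that meets $H_{i+1}$ only in $v$.
\end{enumerate}
No vertex lies in all the $H_i$, because any path from $\partial_vH_0$ to $H_i$ meets each of the disjoint sets $\partial_vH_1,\dots,\partial_vH_i$.

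Let $\Dom(\omega)$ be the set of vertices dominating\footnote{A vertex $v$ \emph{dominates} $\omega$ if it sends infinitely many paths, disjoint except in $v$, to a ray of $\omega$.} $\omega$. If this set is finite, we call $\omega$ \emph{finitely dominated}, view it as an end of $G-\Dom(\omega)$, and put
\[
\rho(\omega):=\inf_{(H_i)\to\omega}\ \liminf_{i\to\infty}\frac{|\partial_eH_i|}{|\partial_vH_i|},
\qquad
\df(\omega):=|\Dom(\omega)|+\rho(\omega),
\]
where regions and boundaries are taken in $G-\Dom(\omega)$. Otherwise $\df(\omega):=|\Dom(\omega)|$. This is the \emph{relative degree} of $\omega$. The infimum of all vertex degrees and relative end degrees is denoted by $\minG$.

Stein~\cite{Stein} showed that a locally finite graph with $\minG\ge m$ has a finite subgraph of average degree at least $m$. Diestel~\cite{Die} developed variants of this, again for locally finite graphs. Beyond that class, the best result we know of is the following.

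\begin{theorem}[Stein and Zamora \cite{SZ}]\label{thm:SZ}
If $G$ has countably many ends and $\minG>m$, then $K^k\preceq_{top}G$ or $\mad(G)>m-k+1$.
\end{theorem}

Stein and Zamora also constructed a planar graph in which all vertices and ends have infinite degree. They asked whether some degree condition forces large complete (topological) minors in every infinite graph~\cite[Problem~5]{SZ}.

\medskip

We show that one particular type of end is responsible for all such examples. Call a finitely dominated end $\omega$ \emph{tame} if in $G-\Dom(\omega)$ every vertex can be separated from $\omega$ by deleting finitely many edges, and \emph{wild} otherwise. If a vertex $w$ shows that $\omega$ is wild, then every $\omega$-region avoiding $w$ has an infinite edge-boundary. So \emph{every wild end has infinite relative degree}. Locally finite graphs have no wild ends. Our main result is the following.

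\begin{theorem}\label{thm:main}
Let $m\ge0$ be real. Let $G$ be a graph whose ends are all finitely dominated, and which has fewer than $\cont$ wild ends. If every vertex has degree greater than $m$ and $\rho(\omega)>m$ for every end $\omega$, then $\mad(G)>m$.
\end{theorem}

There is no restriction on the number of tame ends, so this contains Stein's theorem (with strict inequalities). An end dominated by $k$ vertices yields a topological $K^k$ minor (Lemma~\ref{lem:dom}). If there is no such end, then $\rho(\omega)\ge\df(\omega)-k+1$ for all $\omega$. Hence Theorem~\ref{thm:SZ} extends as follows.

\begin{theorem}\label{thm:three}
Let $k\in\N$, and let $G$ be any graph with $\minG>m$. Then $K^k\preceq_{top}G$, or $\mad(G)>m-k+1$, or $G$ has at least $\cont$ wild ends.
\end{theorem}

In particular, Theorem~\ref{thm:SZ} is true for every graph whose relative degrees are all finite. To answer the question of Stein and Zamora it is therefore enough to discard the uninformative value $\rho(\omega)=\infty$ at wild ends. Put
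\[
d^*(\omega):=\begin{cases}|\Dom(\omega)|&\text{if $\omega$ is wild,}\\ \df(\omega)&\text{otherwise,}\end{cases}
\]
and let $\delta^*(G)$ be the infimum of the vertex degrees and the values $d^*(\omega)$.

\begin{theorem}\label{thm:all}
Let $k\in\N$, and let $G$ be any graph.
\begin{enumerate}[(a)]
\item If $\delta^*(G)\ge c_1k\sqrt{\log k}+k$, then $K^k\preceq G$.
\item If $\delta^*(G)\ge c_2k^2+k$, then $K^k\preceq_{top}G$.
\end{enumerate}
If $G$ has fewer than $\cont$ wild ends, the same holds with $\minG$ in place of $\delta^*(G)$.
\end{theorem}

Indeed, a wild end with $d^*(\omega)\ge k$ is dominated by $k$ vertices, so Theorem~\ref{thm:all} follows from Theorems~\ref{thm:finite} and~\ref{thm:three} and Lemma~\ref{lem:dom}.

Theorem~\ref{thm:main} is best possible in two ways. The cardinal $\cont$ cannot be raised (Example~\ref{ex:wild}), and the conclusion cannot be improved even if all vertices have infinite degree (Example~\ref{ex:cells}). In graphs with few ends, however, the vertex degrees do help. For $a\ge3$ and $b\ge1$ put
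\[
f(a,b):=\min\Big\{a,\ 2+\frac{2(a-2)(b-1)}{a+b-3}\Big\}.
\]
The minimum equals $a$ exactly when $b\ge a-1$.

\begin{theorem}\label{thm:few}
Let $a\ge3$ be an integer and let $b\ge1$ be real. Let $G$ have minimum degree at least $a$ and fewer than $\cont$ ends, all finitely dominated and with $\rho(\omega)\ge b$. Then $\mad(G)\ge f(a,b)$.

For all integers $3\le b\le a-1$ and $d\ge0$, equality holds for some such graph that has only one end, dominated by exactly $d$ vertices.
\end{theorem}

For instance, let $m\ge k\ge3$ be integers, and let $G$ have fewer than $\cont$ ends, $\minG\ge m$ and no topological $K^k$ minor. Then
\[
\mad(G)\ \ge\ f(m,m-k+1)\ =\ m-\frac{k-2}2-\frac{(k-2)^2}{4m-2k-4}.
\]
This is always at least $m-k+2$, and when $m$ is large compared with $k$ it roughly halves the loss in Theorem~\ref{thm:SZ}. As in~\cite{SZ}, the excluded topological minor serves here only to bound $|\Dom(\omega)|$, and it is in terms of $|\Dom(\omega)|$ that the bound is optimal. We do not settle the following.

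\begin{problem}
Can the last bound be improved by making full use of $K^k\not\preceq_{top}G$?
\end{problem}

The proof of Theorem~\ref{thm:main} follows the plan of~\cite{SZ}: cut off the ends by disjoint regions of large ratio, and apply K\H onig's lemma to what is left. We treat wild ends one at a time, as is done there. The use of nested regions goes back to Diestel~\cite{Die}, and nested finite cuts around ends that are not edge-dominated have been constructed by Kurkofka, Pitz, and Pitz and Real (see~\cite{PR} and its references). The new difficulty is that uncountably many tame ends must be cut off compatibly, although their regions lie in different graphs $G-\Dom(\omega)$.

\section{Discussion of the hypotheses}\label{sec:disc}

This section contains the examples announced above. The later sections do not depend on it. We use the following observation twice: if each edge can be shared fractionally between its endvertices so that no vertex receives more than $c$ in total, then $\mad(G)\le2c$.

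\subsection{Continuum many wild ends are too many}

The planar graph from~\cite{SZ} already shows that some hypothesis on the ends is needed. Here is a simpler example, in which no end is dominated.

\begin{example}\label{ex:wild}
Take the rooted tree in which every vertex has $\aleph_0$ children, and join each vertex to its grandparent, if it has one. Each vertex is attached to at most two earlier vertices, and these are adjacent, so there is no $K^4$ minor. The tree is a normal spanning tree, so the $\cont$ ends correspond to its rays from the root. No end is dominated. Consecutive vertices of such a ray have infinitely many common neighbours, so every end is wild. Thus all vertices and ends have infinite degree.
\end{example}

\subsection{With many ends, vertex degrees do not help}

\begin{example}\label{ex:cells}
Let $b\ge4$ and $\Delta\ge3$ be integers. We construct a graph $G$ with $\mad(G)\le b$ in which all vertices have infinite degree, and every end is tame, has at most two dominating vertices, and satisfies $\rho(\omega)\ge b-2/(\Delta-2)$.

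A \emph{layer} is obtained from the $\Delta$-regular tree as follows. Replace each node by a \emph{cell}, consisting of one \emph{marked} vertex and $\Delta$ groups of $b$ vertices, one group for each incident edge. Replace each edge by a $K_{b,b}$ between its two groups. Now start with one layer. Recursively, for every pair of vertices in a common cell, add a new layer and join both vertices of the pair to all its marked vertices. Sharing the edges of each $K_{b,b}$ equally, and giving every other edge to the marked vertex in the newer layer, we see that $\mad(G)\le b$.

For a cell or layer $W$, let $[W]$ consist of $W$ and all layers descending from it. If $W$ is a cell, then $[W]$ is connected and has a finite edge-boundary. An end that lives in $[W]$ for cells $W$ of arbitrarily large depth is therefore undominated and tame. Every other end lives in $[L]$ for some layer $L$, but not in $[W]$ for any cell $W$ of $L$. It is dominated exactly by the pair to which $L$ is attached (by no vertex if $L$ is the first layer), and it is tame too.

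In both cases the regions of the end lie in a component $[L]$ of $G-\Dom(\omega)$. Let $H$ be such a region whose edge-boundary is finite and non-empty. Two vertices of a cell have infinitely many common neighbours, so each cell lies inside or outside $H$. Let $N$ vertices of $H$ be incident with a boundary edge that lies in a $K_{b,b}$; each of them sends at least $b$ edges out of $H$. Consider a layer $L'\ne L$ in $[L]$, and let $j$ of its cells lie on the other side of the cut from its pair. Then $j$ is finite, and the edges between $L'$ and its pair account for at most $2j$ vertices of $\partial_vH$. At least $(\Delta-2)j$ tree edges leave these $j$ cells, so $L'$ contributes at least $(\Delta-2)jb$ to $N$. Hence the ratio of $H$ is at least
\[
\frac{bN}{N+2N/((\Delta-2)b)}\ \ge\ b-\frac2{\Delta-2}.
\]
\end{example}

\subsection{The bound for few ends is attained}

\begin{example}\label{ex:sharp}
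Let $3\le b\le a-1$ and $d\ge0$ be integers, and put $x:=a-2$ and $y:=b-1$. Start with a single vertex, forming $L_0$. Suppose $L_n$ has been defined and $M_n$ vertices have been created so far, and put $t_n:=(n+a)M_n$.

For each $p\in L_n$ take $t_n$ new copies of $K_{x,y}$. The $x$ vertices on one side of each copy are \emph{ordinary children} of $p$, and the $y$ vertices on the other side are \emph{side vertices} of $p$. Add $d+2$ \emph{special children} $s_1(p),\dots,s_{d+2}(p)$. Join $p$ to all its children, and add a path from $p$ through all its side vertices to $s_1(p)$. Link the vertices $s_2(p)$, $p\in L_n$, by a path, and let $L_{n+1}$ be the set of all the new children. When all $L_n$ are defined, add a set $D=\{z_1,\dots,z_d\}$ and join $z_j$ to every vertex $s_{j+2}(p)$.

The resulting graph $G$ has minimum degree $a$. The graph $G-D$ is connected and locally finite and has one end $\omega$, and $\Dom(\omega)=D$.

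Give each child the edge to its parent, and each side vertex the edge preceding it on its path. Share the edges of each $K_{x,y}$ so that all its vertices receive $xy/(x+y)\ge1$. The remaining edges can be given to special children, at most one to each. So $\mad(G)\le2+2xy/(x+y)=f(a,b)$.

It remains to show $\rho(\omega)\ge b$. Let $(H_i)\to\omega$ in $G-D$. Each $H_i$ misses only finitely many vertices. Let $n=n(i)$ be maximal with $L:=L_n\setminus H_i\neq\emptyset$; then $n\to\infty$ as $i\to\infty$. For large $i$, the set $\partial_vH_0$ lies among the first $M_n$ vertices. By (M2), applied repeatedly, each $v\in\partial_vH_i$ is joined to $\partial_vH_0$ by a path meeting $H_i$ only in $v$. As $L_{n+1}\subseteq H_i$, it follows that $v$ is one of the first $M_n$ vertices, or a child or side vertex of some $p\in L$.

All children of such a $p$ lie in $\partial_vH_i$. So by (M1) none of its side vertices does. These lie on a path starting at $p\notin H_i$, and hence they all lie outside $H_i$. Thus every ordinary child of $p$ sends at least $y+1=b$ edges out of $H_i$. The ratio of $H_i$ is therefore at least
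\[
\frac{b\,xt_n|L|}{(xt_n+d+2)|L|+M_n},
\]
which tends to $b$.
\end{example}

\section{Dominating vertices and tight regions}

We collect the tools for both proofs. For a finite set $D\subseteq V(G)$ we write $\partial^D_vH$ and $\partial^D_eH$ for boundaries taken in $G-D$. A set $U$ \emph{splits} a set $K$ if $K$ meets both $U$ and its complement. We use K\H onig's lemma~\cite{DBook} in this form: if all out-degrees of a digraph are finite and infinitely many vertices can be reached from some finite set, then there is a directed ray.

\begin{lemma}[{\cite[Lemmas 7 and 9]{SZ}}]\label{lem:dom}
Let $\omega$ be an end of $G$.
\begin{enumerate}[(a)]
\item A vertex $v$ dominates $\omega$ if and only if $v\in C(S,\omega)$ for every finite set $S\not\ni v$.
\item If $|\Dom(\omega)|\ge k$, then $K^k\preceq_{top}G$.
\end{enumerate}
\end{lemma}

By (a), every finite set $P$ is contained in a finite set $S$ such that no vertex of $P\setminus\Dom(\omega)$ has a neighbour in $C(S,\omega)$.

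The next lemma adapts Stein's argument for rayless graphs~\cite{Stein}. It allows us to assume the following property.
\begin{equation}\tag{$*$}\label{star}
\parbox{0.82\textwidth}{For every finite set $S$, only finitely many vertices lie in rayless components of $G-S$.}
\end{equation}

\begin{lemma}\label{lem:rayless}
If $G$ has minimum degree at least $a\in\N$ and violates~\eqref{star}, then $\mad(G)\ge a$.
\end{lemma}

\begin{proof}
Let $S$ be finite and let the union $Y$ of the rayless components of $G-S$ be infinite. For each vertex $v$ fix a set $R(v)$ of $a$ neighbours. Take a finite subset of $Y$ and close it under $v\mapsto R(v)\setminus S$. The resulting set $Z\subseteq Y$ is finite by K\H onig's lemma, and all its vertices have degree at least $a$ in $G[Z\cup S]$. As $Z$ can be made arbitrarily large, the claim follows.
\end{proof}

Let $D$ be finite and let $Q$ be a component of $G-D$. We call $H\subseteq Q$ a \emph{tight region of $G-D$} if $H$ and $Q-H$ are non-empty and connected, $\partial^D_eH$ is finite, and every vertex of $\partial^D_vH$ has a neighbour in a component of $H-\partial_v^DH$ that contains a ray.

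A finitely dominated end $\omega$ is \emph{$m$-heavy} if there is a finite set $S$, a \emph{witness}, such that every tight region of $G-\Dom(\omega)$ that avoids $S$ and in which $\omega$ lives has ratio greater than $m$. This is all we shall need from the relative degree.

\begin{lemma}\label{lem:heavy}
If $\rho(\omega)>m$, then $\omega$ is $m$-heavy.
\end{lemma}

\begin{proof}
Suppose not, and work in the component $Q$ of $G-\Dom(\omega)$ in which $\omega$ lives. We can choose tight $\omega$-regions $H_0,H_1,\dots$ of ratio at most $m$ such that $H_{i+1}$ avoids $\partial_vH_i$. Since $H_{i+1}$ is connected and meets $H_i$, it lies in $H_i-\partial_vH_i$. Condition (M1) is part of tightness. Condition (M2) holds because $Q-H_{i+1}$ is connected and contains $\partial_vH_i\ne\emptyset$. So $(H_i)\to\omega$, and $\rho(\omega)\le m$, a contradiction.
\end{proof}

The next two lemmas turn arbitrary finite cuts into disjoint tight regions.

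\begin{lemma}\label{lem:trim}
Assume~\eqref{star}. Let $D$ be finite and let $Q$ be a component of $G-D$. Let $U\subseteq Q$ be such that $\partial_e^DU$ is finite and $Q-U$ is non-empty and connected. Then $U$ contains a set $\cT(U)$ of disjoint tight regions of $G-D$ with the following properties.
\begin{enumerate}[(a)]
\item Every end living in $U$ lives in a member of $\cT(U)$.
\item $\partial^D_vH\subseteq\partial^D_vU$ for all $H\in\cT(U)$.
\item Let $K\subseteq U$ be connected and let $\partial_v^DK\subseteq B\subseteq K$. If each vertex of $B$ has a neighbour in a component of $K-B$ that contains a ray, then $K$ lies in a member of $\cT(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F:=\partial_v^DU$. Call a component of $U-F$ \emph{large} if it contains a ray, and let $F'$ be the set of vertices of $F$ with a neighbour in a large component. Let $A$ be the component of $Q-F'$ containing $Q-U$, and let $\cT(U)$ be the set of components of $Q-A$. Each large component is a component of $Q-F'$ other than $A$, which gives~(a).

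Let $H\in\cT(U)$. Then $Q-H$ is connected, since $Q$ and $A$ are. Every vertex of $F'$ has a neighbour in $Q-U\subseteq A$, so $\partial_v^DH=H\cap F'$. This gives (b). Each vertex of $H\cap F'$ has a neighbour in a large component, which is a component of $H-\partial^D_vH$. The set $A\cap U$ is contained in the union of $F$ and the rayless components of $G-(D\cup F)$, so it is finite by~\eqref{star}. Every edge of $\partial_e^DH$ lies in $\partial^D_eU$ or joins $F'$ to $A\cap U$. Hence $\partial_e^DH$ is finite and $H$ is tight.

For (c), note that $F\cap K\subseteq B$. So every component of $K-B$ that contains a ray lies in a large component. Each vertex of $B$ therefore lies in $F'$ or in a large component, and so not in $A$. Since $A$ is connected, contains $Q-U$ and avoids $\partial^D_vK$, it avoids $K$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $Q$ be a countable connected graph, let $X\subseteq Q$ be non-empty and connected, and let $\cK$ be a set of connected subgraphs of $Q$. Let $\cU$ consist of all $U\subseteq Q-(X\cup N(X))$ that have a finite edge-boundary and split no member of $\cK$. Then there is a set $\cV\subseteq\cU$ of disjoint sets, each with a connected complement in $Q$, such that every end living in a member of $\cU$ lives in a member of $\cV$.
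\end{lemma}

\begin{proof}
A member of $\cU$ is determined by its edge-boundary, so we can list $\cU$ as $U_1,U_2,\dots$. Call the components of the sets $U_i\setminus\bigcup_{j<i}U_j$ \emph{pieces}. They are disjoint members of $\cU$. An end living in some $U_i$ lives in a piece, as one sees by taking $i$ minimal.

For a piece $J$, let $\hat J$ be the complement of the component of $Q-J$ that contains $X$. Then $J\subseteq\hat J$, both $\hat J$ and $Q-\hat J$ are connected, and $\partial_e\hat J\subseteq\partial_eJ$. Also $\hat J$ avoids $X\cup N(X)$ and splits no member of $\cK$, so $\hat J\in\cU$.

Let $I\ne J$ be pieces. Then $I$ lies in $\hat J$ or is disjoint from it. If $I\subseteq\hat J$, then $Q-\hat J$ is a connected set that contains $X$ and avoids $I$, so $\hat I\subseteq\hat J$. If neither $I\subseteq\hat J$ nor $J\subseteq\hat I$, then $\hat J$ is a connected set that avoids $I$ and meets $Q-\hat I$, so it is disjoint from $\hat I$. Thus any two of the sets $\hat J$ are nested or disjoint.

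A fixed path from $X$ to $I$ meets every piece $J$ with $\hat I\subseteq\hat J$, so there are only finitely many such $J$. Hence each $\hat I$ lies in a maximal set $\hat J$, and we let $\cV$ consist of these maximal sets.
\end{proof}

We end this section by reducing Theorem~\ref{thm:main} to countable graphs with countably many wild ends.

\begin{lemma}\label{lem:countable}
Let $G$ have minimum degree at least $a\in\N$, and let all its ends be finitely dominated and $m$-heavy. Then $G$ has a countable induced subgraph $G'$ with the same properties that has no more wild ends than $G$.
\end{lemma}

\begin{proof}
By closing off in countably many steps we find a countable set $W\neq\emptyset$ such that $G':=G[W]$ has minimum degree at least $a$ and the following holds. For all distinct $u,v\in W$ and all finite $S\subseteq W\setminus\{u,v\}$, if $G-S$ contains a $u$--$v$ path of length at least $2$, then so does $G'-S$. This has two consequences.
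\begin{enumerate}[(1)]
\item For finite $S\subseteq W$, two vertices of $W\setminus S$ are connected in $G'-S$ if they are connected in $G-S$.
\item Any two neighbours of a component of $G-W$ are joined by infinitely many internally disjoint paths in $G'$.
\end{enumerate}
Let $\omega'$ be an end of $G'$, and let $\omega\supseteq\omega'$ be the corresponding end of $G$. By (1) the map $\omega'\mapsto\omega$ is injective. By (1) and Lemma~\ref{lem:dom}(a), $\Dom(\omega')=\Dom(\omega)\cap W$.

Suppose a vertex outside $W$ dominates $\omega$, and take an infinite fan from it to a ray of $\omega'$. The first vertices $u_1,u_2,\dots$ of its paths in $W$ are distinct neighbours of one component of $G-W$. Any finite set $S\not\ni u_i$ leaves all but finitely many $u_j$ in $C(S,\omega)$, and so by (2) it leaves $u_i$ there too. Hence all $u_i$ dominate $\omega$, a contradiction. Thus $\Dom(\omega')=\Dom(\omega)=:D$. In particular, $\omega'$ is tame if $\omega$ is.

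It remains to show that $\omega'$ is $m$-heavy. Let $S$ be a witness for $\omega$. Form $S'$ from $S\cap W$ by adding, for each component $C$ of $G-W$ that meets $S$, one vertex of $N(C)\setminus D$, if there is one. Let $H'$ be a tight region of $G'-D$ that avoids $S'$ and in which $\omega'$ lives. By (2), $H'$ splits none of the sets $N(C)\setminus D$.

Add to $H'$ all components of $G-W$ with a neighbour in $H'$. The resulting graph $H$ is connected, avoids $S$, and has the same vertex- and edge-boundary in $G-D$ as $H'$ has in $G'-D$. Let $Q$ and $Q'$ be the components of $G-D$ and $G'-D$ containing $H'$. By (1), $Q\cap W=Q'$. So $Q-H$ consists of $Q'-H'$ and components of $G-W$ attached to it, and is therefore connected. Hence $H$ is tight, and its ratio, which is that of $H'$, exceeds $m$.
\end{proof}

\begin{lemma}\label{lem:borel}
A countable graph has either countably many or $\cont$ wild ends.
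\end{lemma}

\begin{proof}
Let $X_1\subseteq X_2\subseteq\dots$ be finite sets exhausting the vertex set. The map $\omega\mapsto(C(X_n,\omega))_n$ embeds the set of ends in a countable product of countable discrete spaces. Its image consists of all decreasing sequences $(C_n)$. To see this, pick $x_n\in C_n$ and join $x_n$ to $x_{n+1}$ by a path in $C_n$. The union of these paths is infinite, connected and locally finite, and any ray in it has a tail in every $C_n$. So the image is closed, and the ends form a Polish space.

For each vertex $v$, the ends dominated by $v$ form a closed set. For each finite set $D\not\ni v$, the ends that can be separated from $v$ in $G-D$ by finitely many edges form an open set. Hence the set of wild ends is Borel. An uncountable Borel subset of a Polish space has cardinality $\cont$~\cite[Theorem~13.6]{Kec}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

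Put $a:=\lfloor m\rfloor+1$. By Lemmas~\ref{lem:heavy}, \ref{lem:countable} and~\ref{lem:borel}, it suffices to prove $\mad(G)>m$ under the following assumptions: $G$ is countable and has minimum degree at least $a$, all its ends are finitely dominated and $m$-heavy, and only countably many are wild. We may also assume that $G$ is infinite and, by Lemma~\ref{lem:rayless}, that it satisfies~\eqref{star}.

Write $V(G)=\{v_1,v_2,\dots\}$, and for each vertex $v$ fix a set $R(v)$ of $a$ neighbours. The main step is to cut off all ends at once.

\begin{lemma}\label{lem:cover}
There is a set $\cM$ of disjoint connected subgraphs of $G$, and for each $H\in\cM$ there are a finite set $D_H$ disjoint from $H$ and a finite set $E_H\subseteq\partial_e^{D_H}H$, such that $\partial H:=\partial_v^{D_H}H$ is finite and non-empty and the following holds with $I:=\bigcup_{H\in\cM}(H-\partial H)$.
\begin{enumerate}[(i)]
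\item Every end of $G$ lives in a member of $\cM$.
\item For each $H\in\cM$ we have $|E_H|>m|\partial H|$, and no edge of $E_H$ meets $I$.
\item $R(v)\cap I=\emptyset$ for every vertex $v$ outside $\bigcup\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{task} is either a wild end, or a pair $(D,Q)$ where $D$ is a finite set of vertices and $Q$ is a component of $G-D$. There are countably many tasks. List them so that each occurs infinitely often.

In step $n$ we treat the $n$th task and \emph{select} some regions $H$, each with its sets $D_H$ and $E_H$. We maintain a finite set $P_n$ of protected vertices, which later regions must avoid. We also maintain a set $\cK_n$ of disjoint regions, namely the maximal ones among those selected so far for tasks of the form $(D,Q)$. Each $K\in\cK_n$ will be a tight region of $G-D_K$, with $D_K\subseteq P_n$. We start with $P_0=\cK_0=\emptyset$.

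\medskip\noindent\emph{Beginning of step $n$.}
If the task is a wild end $\omega$, put $D:=\Dom(\omega)$. Otherwise let $D$ be the first entry of the task $(D,Q)$. Choose a finite set
\[
P\supseteq P_{n-1}\cup\{v_n\}\cup D\cup\bigcup_{v\in D}R(v).
\]
In the first case, let $P$ contain a vertex $w\notin D$ that cannot be separated from $\omega$ by finitely many edges of $G-D$. In the second case, choose $P$ so that $X:=P\cap Q$ is non-empty and connected.

If $D$ meets a member of $\cK_{n-1}$, or if the task is an end that lives in such a member, we \emph{skip} the step: we select nothing, and put $P_n:=P$ and $\cK_n:=\cK_{n-1}$. Before describing the other cases, we prove a claim that serves both.

\medskip\noindent\textbf{Claim.}
\emph{Let $\omega$ be an end with $\Dom(\omega)=D$ that lives in no member of $\cK_{n-1}$. Then $D$ meets no member of $\cK_{n-1}$. Moreover, suppose $\omega$ lives in $U\subseteq G-P$ and $\partial_v^DU$ is finite. Then $\omega$ lives in a connected set $U'\subseteq U$ that splits no member of $\cK_{n-1}$ and sends only finitely many edges to $U\setminus U'$.}

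\smallskip
Each $K\in\cK_{n-1}$ has a finite neighbourhood in $G$, and this separates $K$ from $\omega$. So no vertex of $K$ dominates $\omega$. If $U$ splits $K$, then $K$ contains a vertex of $\partial_v^DU$, because $K$ is connected and avoids $D$. So $U$ splits only finitely many members. Remove these from $U$ to obtain $U_1$. As $U$ avoids $D_K\subseteq P$, every edge from $U_1$ to $U\setminus U_1$ lies in one of finitely many finite sets $\partial_e^{D_K}K$. Hence $\partial^D_vU_1$ is finite. Since $\omega$ lives in $U_1$, it lives in a component $U'$ of $U_1$. This proves the claim.

\medskip\noindent\emph{The task is a wild end $\omega$.}
By Lemma~\ref{lem:dom}(a) there is a finite set $S\supseteq P$ such that no vertex of $P\setminus D$ has a neighbour in $C:=C(S,\omega)$. Apply the claim to $U:=C\cup(N(C)\setminus D)$, and select $H:=U'$, with $D_H:=D$. The set $\partial H$ is finite. Since $w\notin H$, the set $\partial_e^DH$ is infinite, and we let $E_H$ be a finite subset of it with more than $m|\partial H|$ edges. Let $P_n$ consist of $P$, $\partial H$ and the endvertices of the edges in $E_H$. Put $\cK_n:=\cK_{n-1}$.

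\medskip\noindent\emph{The task is a pair $(D,Q)$.}
The members of $\cK_{n-1}$ avoid $D$, so each lies in $Q$ or is disjoint from it. Apply Lemma~\ref{lem:disjoint} to $Q$, $X$ and the members lying in $Q$, to obtain $\cU$ and $\cV$. Select all regions $H\in\bigcup_{U\in\cV}\cT(U)$ whose ratio in $G-D$ exceeds $m$, and put $D_H:=D$ and $E_H:=\partial_e^DH$. These regions are disjoint and avoid $P$.

They split no $K\in\cK_{n-1}$. Indeed, suppose $K$ meets $H\in\cT(U)$. Then $K\subseteq U$, so $K$ has no neighbour in $X\supseteq D_K\cap Q$. Therefore $\partial^D_vK\subseteq\partial_v^{D_K}K$. As $K$ is tight in $G-D_K$, Lemma~\ref{lem:trim}(c) applies with $B:=\partial_v^{D_K}K$ and gives $K\subseteq H$.

Let $\cK_n$ consist of the regions just selected and the members of $\cK_{n-1}$ not contained in any of them. Put $P_n:=P$.

\medskip\noindent\emph{Definition of $\cM$.}
Any two selected regions are nested or disjoint. To see this, let $H$ be selected in step $n$ and meet a region $H'$ selected earlier. If $H'$ was selected for a wild end, then $H$ is connected and avoids $\partial H'\cup D_{H'}$, so $H\subseteq H'$. Otherwise $H'$ lies in a member of $\cK_{n-1}$, which $H$ does not split, so $H'\subseteq H$.

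The vertex $v_j$ lies in no region selected in step $j$ or later, and in at most one region from each earlier step. So every selected region lies in a maximal one. Let $\cM$ be the set of these maximal regions. (If the same region was selected more than once, we fix one of these selections.)

\medskip\noindent\emph{Verification of (i)--(iii).}
It suffices for (i) that every end $\omega$ lives in some selected region. If $\omega$ is wild, consider a step whose task is $\omega$. By the claim, it is skipped only if $\omega$ lives in such a region already.

Now let $\omega$ be tame. Put $D:=\Dom(\omega)$, and let $Q$ be the component of $G-D$ in which $\omega$ lives. Choose $n$ such that the $n$th task is $(D,Q)$ and $P_{n-1}$ contains a witness for $\omega$. We may assume that $\omega$ lives in no member of $\cK_{n-1}$. Then by the claim, step $n$ is not skipped.

As $\omega$ is tame, it lives in a subset of $Q-X$ with finite edge-boundary in $Q$. This subset contains only finitely many neighbours of $X$. Separating these from $\omega$ as well, we find that $\omega$ lives in a set $U\subseteq Q-(X\cup N(X))$ with $\partial^D_eU$ finite. The set $U'$ from the claim then belongs to $\cU$. By Lemmas~\ref{lem:disjoint} and~\ref{lem:trim}(a), $\omega$ lives in one of the tight regions considered in step $n$. This region avoids the witness, so its ratio exceeds $m$ and it is selected.

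The inequality in (ii) holds by construction. Let $uv\in E_H$ with $v\in\partial H$, and suppose $u\in H'-\partial H'$ for some $H'\in\cM$. Then $H'\ne H$, so $v\notin H'$, and hence $v\in D_{H'}$. Let $H'$ be selected in step $n$. Regions selected from step $n$ onwards avoid $D_{H'}$, so $H$ was selected earlier. If $H$ was selected for a wild end, then $u\in P_{n-1}$, contradicting $u\in H'$. Otherwise $H$ lies in a member of $\cK_{n-1}$. This member meets $D_{H'}$, so step $n$ was skipped, again a contradiction.

For (iii), let $v\notin\bigcup\cM$ and suppose $u\in R(v)$ lies in $H-\partial H$ for some $H\in\cM$. Then $v\in D_H$. So $u$ belongs to the set $P$ of the step in which $H$ was selected, and $H$ avoids this set, a contradiction.
\end{proof}

The proof now ends in the same way as that of Theorem~\ref{thm:SZ} in~\cite{SZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition $V(G)$ into \emph{parts}: the members of $\cM$, and the remaining single vertices. A part $H\in\cM$ has the \emph{core} $\partial H$ and \emph{owns} the edges of $E_H$. A part $\{v\}$ is its own core and owns the edges from $v$ to $R(v)$. Thus a part with core $B$ owns finitely many edges, but more than $m|B|$. By (ii) and (iii), each of these edges joins $B$ to the core of another part. Draw an arc from the first part to the second.

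Suppose this digraph has a directed ray. Since the parts are disjoint and connected, we obtain a ray in $G$ that meets every part in only finitely many vertices. This contradicts (i). So by K\H onig's lemma, only finitely many parts can be reached from any given part. Let $Z$ be the union of their cores. Then $G[Z]$ is finite and contains all edges owned by these parts, so its degree sum exceeds $m|Z|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:few}}

With few ends we can confine our attention to a single one, by the following standard fact.

\begin{lemma}\label{lem:isolated}
If $G$ has at least one but fewer than $\cont$ ends, then there are an end $\omega$ and a finite set $S$ such that no other end lives in $C(S,\omega)$.
\end{lemma}

\begin{proof}
Suppose not. Given a component $C=C(S,\omega)$ and a vertex $x\in C$, we can separate two ends living in $C$ by a finite set containing $S\cup\{x\}$. This gives disjoint components $C_0,C_1\subseteq C-x$ of the same form. For $j=0,1$, take a path in $C$ from $x$ to a vertex $x_j\in C_j$ that meets $C_j$ only in $x_j$, and repeat with $C_j$ and $x_j$. The paths along any infinite $0$--$1$ sequence form a ray, and different sequences give inequivalent rays. So $G$ has at least $\cont$ ends, a contradiction.
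\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Example~\ref{ex:sharp} gives the statement on equality once the lower bound is proved. For the lower bound we may assume that $b\le a-1$, that $G$ is infinite, and, by Lemma~\ref{lem:rayless}, that~\eqref{star} holds. Then $G$ has an end. Take $\omega$ and $S$ from Lemma~\ref{lem:isolated}, put $D:=\Dom(\omega)$, and let $Q$ be the component of $G-D$ in which $\omega$ lives. All boundaries below are taken in $Q$.

Fix $b'<b$, and put $x:=a-2$ and $y:=\max\{b',1\}-1$, so that $0\le y\le x$. By Lemma~\ref{lem:heavy}, $\omega$ is $b'$-heavy. Enlarge $S$ so that it contains $D$ and a witness, and so that $S\cap Q$ is non-empty and connected. Put $U_0:=C(S,\omega)$. Then $Q-U_0$ is connected.

For every finite $T\supseteq S$, the set $U_0-C(T,\omega)$ consists of vertices of $T$ and rayless components of $G-T$, so it is finite by~\eqref{star}. By Lemma~\ref{lem:dom}(a), it follows that each vertex outside $D$ has only finitely many neighbours in $U_0$. In particular, $\partial_eU_0$ is finite and all vertices of $U_0$ have finite degree.

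Recursively, let $H_i$ be the member of $\cT(U_i)$ in which $\omega$ lives, and put $F_i:=\partial_vH_i$ and $U_{i+1}:=H_i-F_i$. Then $\partial_eU_{i+1}$ is finite and $Q-U_{i+1}$ is connected, so the recursion continues. Every $H_i$ has ratio at least $y+1$. By Lemma~\ref{lem:trim}(b), every vertex of $F_{i+1}$ has a neighbour in $F_i$.

Fix $n$, and put $Y_i:=U_i\setminus H_i$ for $1\le i\le n$. Let $F:=F_1\cup\dots\cup F_n$ and $Y:=Y_1\cup\dots\cup Y_n$. These sets are finite, and $|F|\ge n$. All neighbours of $Y_i$ lie in $D\cup F_{i-1}\cup Y_i\cup F_i$, and every edge of $\partial_eH_i$ joins $F_i$ to $F_{i-1}\cup Y_i$. We consider four disjoint sets of edges in the graph $G_n:=G[D\cup F_0\cup F\cup Y]$.
\begin{itemize}
\item $T_1$ contains one edge from each vertex of $F_i$ to $F_{i-1}$, for $1\le i\le n$. So $|T_1|=|F|$.
\item $B:=\bigcup_{i=1}^n\partial_eH_i\setminus T_1$. By the bound on the ratios, $|B|\ge y|F|$.
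\item $T_2$ contains, for each component of each $Y_i$, a spanning tree and one edge to $F_{i-1}$. Such an edge exists because $Q-H_i$ is connected. So $|T_2|=|Y|$.
\item $O$ consists of all other edges with an endvertex in $Y$.
\end{itemize}
Edges of $T_1$ have no endvertex in $Y$, and edges of $B$ have at most one. Summing the degrees in $Y$ gives $a|Y|\le2|Y|+|B|+2|O|$, that is, $|B|+2|O|\ge x|Y|$. Since $y\le x$,
\[
|B|+|O|\ \ge\ \frac y{x+y}\big(|B|+2|O|\big)+\frac x{x+y}|B|\ \ge\ \frac{xy}{x+y}\big(|Y|+|F|\big).
\]
Thus $G_n$ has at least $\big(1+\frac{xy}{x+y}\big)(|F|+|Y|)$ edges, and it has $|F|+|Y|+|D|+|F_0|$ vertices. Letting $n\to\infty$ we obtain $\mad(G)\ge2+2xy/(x+y)$. Letting $b'\to b$ gives $\mad(G)\ge f(a,b)$.
\end{proof}

\end{document}
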